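# The Exact Number of Log-Factors for Homogeneous Regular Expression Pattern Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular expression pattern matching and membership can be solved about $\log^2 n$ times faster than by the classical $O(nm)$ algorithm. Schepper identified the homogeneous pattern types for which, under the Formula-SAT Hypothesis, only constantly many log-factors can be saved. His constants range from 17 to 81. We show that the right constant is 2 for all five hard types of pattern matching and for two of the six hard types of membership. When text and pattern have equal size, we obtain the constant 5 for all eleven problems. The relative size matters: for one of the problems with constant 2, we give an algorithm that saves almost $5/2$ log-factors on long patterns.

## 1 Introduction

Given a text $t$ of length $n$ and a regular expression (or *pattern*) $p$ of size $m$, the *membership* problem asks whether $t$ belongs to the language $\mathcal L(p)$. The *pattern matching* problem asks whether some substring of $t$ does. Thompson's $O(nm)$ algorithm [Tho68] was sped up by Myers [Mye92], by Bille and Thorup [BT09], and recently by Bille and Gørtz [BG26], who reach $O(nm\log\log n/\log^2 n+n)$.

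Abboud and Bringmann [AB18] ruled out time $O(nm/\log^{7+\epsilon}n)$ for unrestricted patterns under the following hypothesis. As noted in [BG26], the recent refutation of the Exponential Time Hypothesis does not refute it.

**Hypothesis 1.1 (Formula-SAT Hypothesis, FSH [AB18]).** There are no $\delta,\epsilon>0$ such that satisfiability of De Morgan formulas with $v$ variables and size at most $v^{3+\delta}$ can be decided in time $O(2^v/v^\epsilon)$ on the Word-RAM.

A pattern is *homogeneous* if each level of its parse tree uses a single operation. The sequence of these operations is its *type*. Backurs and Indyk [BI16] and Bringmann, Grønlund and Larsen [BGL17] classified the types up to subpolynomial factors. Schepper [Sch20] then split the quadratic-time cases in two. Four problems can be solved in time $nm/2^{\Omega(\sqrt{\log\min(n,m)})}$. All others are at least as hard as one of the eleven problems in Table 1, for which FSH rules out time $O(nm/\log^c n)$ with a constant $c$.

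| Problem | Types | $c$ in [Sch20] | $c$ here | $c$ here, for $m=n$ |
|---|---|---|---|---|
| Pattern matching | ${\circ}{\star}$, ${\circ}{+}{\circ}$, ${\circ}{\mid}{+}$, ${\circ}{\mid}{\circ}$, ${\circ}{+}{\mid}$ | 76, 72, 72, 81, 27 | $2+\epsilon$ (tight) | $5+\epsilon$ |
| Membership | ${\circ}{+}{\mid}$, ${\mid}{+}{\mid}{\circ}$ | 27, 17 | $2+\epsilon$ (tight) | $5+\epsilon$ |
| Membership | ${\circ}{\star}$, ${\circ}{+}{\circ}$, ${\circ}{\mid}{+}$, ${\circ}{\mid}{\circ}$ | 76, 72, 72, 81 | $5+\epsilon$ | $5+\epsilon$ |

*Table 1. The hard problems and the exponents that FSH rules out.*

**Theorem 1.2.** *Assume FSH. The following statements hold over a fixed alphabet for all $\epsilon>0$.*

1. *None of the seven problems in the first two rows of Table 1 can be solved in time $O(nm/\log^{2+\epsilon}n+nm^{1-\epsilon}+\operatorname{poly}(m))$.*
2. *More precisely, let $0<\alpha\le1$ and $m=2^{\log^\alpha n}$. None of them can be solved in time*
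$$O\left(\frac{nm}{\log^{2+\epsilon}n\cdot\log^3m}\right)$$
*on texts of length at most $n$ and patterns of size at most $m$.*
3. *None of the eleven problems can be solved in time $O(n^2/\log^{5+\epsilon}n)$ on texts and patterns of size at most $n$.*

By [BG26], the exponent 2 in the first item is optimal. The linear-time reductions between types [BGL17] extend it to every pattern matching type on the hard side of Schepper's dichotomy. The theorem also improves the exponent 7 of [AB18] for unrestricted patterns, using only patterns of depth two.

One might hope that the exponent is 2 for every relation between $n$ and $m$. This is false, so some dependence on $\log m$ in the second item is necessary.

**Theorem 1.3.** *For $2\le m\le n$, ${\mid}{+}{\mid}{\circ}$-membership can be solved deterministically in time*
$$O\left(\frac{nm\,(\log\log n)^{5/2}}{\log^2 n\,\sqrt{\log m}}+n\log n\right).$$

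We do not determine the exact exponent for a fixed $\alpha$, and for the last row of Table 1 a gap between 2 and 5 remains. Short patterns cannot close this gap in general. For example, a pattern of type ${\circ}{\mid}{\circ}$ generates no word longer than itself.

**Techniques.** The reductions in [AB18, Sch20] write the formula into both the text and the pattern, so they pay for its size at least twice. We write it only into the text, as a program. The pattern is a tape of assignments, and different alignments of the pattern run the program on different assignments.

The pattern then does not depend on the formula. Hence we may simplify the formula separately for each partial assignment, and the shrinkage of De Morgan formulas [Hås98, Tal14] saves up to two more log-factors. Shrinkage is also the basis of the algorithms for subcubic formulas [San10, KRT13].

Section 2 collects definitions and tools. We prove Theorem 1.3 in Section 3. The lower bounds for pattern matching are in Section 4 and those for membership in Section 5.

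## 2 Preliminaries

**Regular Expressions.** Patterns are built from letters by alternative $\mid$, concatenation $\circ$, Kleene Plus $+$ and Kleene Star $\star$. The first two operations have unbounded arity. The size of a pattern is the number of nodes of its parse tree. Types are read from the root downwards, and leaves may occur on any level. For instance, $a\,(bc)^+d^+$ has type ${\circ}{+}{\circ}$. Logarithms are binary, and $[w]=\{1,\dots,w\}$.

Bille and Gørtz [BG26, Theorem 1] solve membership in time $O(nm\log\log(T/m)/\log^2(T/m)+T+n)$ for a table size $T$. The bound quoted above is the case $T=m\lceil\sqrt n\rceil$. Over a fixed alphabet $\Sigma$ it also covers pattern matching, through the pattern $\Sigma^\star p\,\Sigma^\star$.

**Hypothesis.** A *formula* is a binary tree of AND and OR gates whose leaves are literals or constants. Its size $|F|$ is the number of leaves. We use the machine model of [AB18] and [Sch20, Appendix A]. Words have logarithmic length in the input size. Thus a satisfiability algorithm for $v$ variables spends time $v^{1+o(1)}$ to simulate one step of an algorithm whose input has size $2^{O(v)}$. All our reductions are deterministic.

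**Formula-List.** Our reductions start from the following problem. We are given a list of formulas over the same $k$ variables, each of size at most $s$ and of total size $S$. The question is whether one of them is satisfiable. We prove the next lemma in Appendix A.

**Lemma 2.1.** *For every $\eta\in(0,1)$ there is a $k_0$ with the following property. Given a formula of size at most $s$ on $v$ variables and an integer $k_0\le k\le v$, we can compute in time $2^{v-k}\operatorname{poly}(v,s)$ an equivalent Formula-List instance with parameters $k$, $s$ and*
$$S=O\big(2^{v-k}(1+s\,(k/v)^{2-\eta})\big).$$

**Boolean Matrices.** The powers of an $\ell\times\ell$ Boolean matrix are periodic from exponent $(\ell-1)^2+1$ on. Their period is the least common multiple of the periods of the strongly connected components of the associated digraph that contain a cycle [Schw70, Mar76]. These component periods sum to at most $\ell$, so at most $\sqrt{2\ell}$ of them are distinct. This gives the following bound.

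**Lemma 2.2.** *An $\ell\times\ell$ Boolean matrix has at most $\ell^2+\ell^{\sqrt{2\ell}}$ distinct powers.*

## 3 Upper Bound

Apart from alternatives that are single letters, which are trivial to check, a pattern of type ${\mid}{+}{\mid}{\circ}$ has the form $D_1^+\mid D_2^+\mid\cdots$. Each *dictionary* $D_i$ is a list of non-empty words. Its *length* is the total length of these words.

Let $\sigma$ be the number of distinct letters in $t$. By sorting, we do the following in time $O(n\log n)$.

- Rename these letters to $[\sigma]$ and delete all words that use another letter.
- Delete every dictionary that misses a letter of $t$.
- Delete repeated copies of identically written dictionaries.

Every remaining dictionary has length at least $\sigma$.

Put $\lambda=\log n$ and $\kappa=\log\lambda$, and let $c>0$ be a sufficiently small constant. A dictionary of length $\ell$ is *large* if $\ell>\lambda^5$, *small* if $\ell\le c\lambda^2/\kappa^2$, and *medium* otherwise. If some dictionary is not large, then $\sigma\le\lambda^5$. In that case we cut $t$ into blocks of $b=\lfloor\lambda/(40\kappa)\rfloor$ letters. A block has at most $\sigma^b\le n^{1/8}$ possible contents.

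**Lemma 3.1 (Large and Medium Dictionaries).** *For a large or medium dictionary $D$ of length $\ell$, we can decide $t\in\mathcal L(D^+)$ in time $O(n\ell(\kappa/\lambda)^{5/2})$.*

*Proof.* Let $Z[i]$ indicate whether the first $i$ letters of $t$ split into words of $D$. We set $Z[0]=1$ and $Z[i]=0$ for $i<0$. For $i>0$, the bit $Z[i]$ is the OR of $Z[i-|u|]$ over the words $u\in D$ that have an occurrence ending at $i$.

These words have distinct lengths, so there are at most $\sqrt{2\ell}$ of them. The Aho–Corasick automaton [AC75] therefore yields $Z$ in time $O(n\sqrt\ell)$. This suffices if $D$ is large.

If $D$ is medium, we compute $Z$ one block at a time, padding the last block arbitrarily. Block $j$ consists of the positions $(j-1)b+1,\dots,jb$. The automaton has at most $\ell+1$ states. Its state before block $j$ and the content of that block determine the next state and all occurrences ending in the block.

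If $i$ lies in block $j$, then $i-|u|$ lies in block $j-d$ for some $d$ in
$$\Delta=\{\lfloor|u|/b\rfloor,\ \lceil|u|/b\rceil: u\in D\}.$$
The numbers $\lfloor|u|/b\rfloor$ sum to at most $\ell/b$, so $|\Delta|=O(\sqrt{\ell/b})$.

For each positive $d\in\Delta$, one table lookup gives the positions of block $j$ that are reached from block $j-d$ by a single word. The table is indexed by the state, the content of block $j$, the number $d$, and the $b$ bits of $Z$ in block $j-d$. We take the OR of the results. One more lookup closes this set under the words that lead from one position of block $j$ to another.

The tables can be built in time $n^{1/4}\operatorname{poly}(\lambda)$. Since $\sqrt\ell=\Omega(b)$, the total time is $O((n/b)\sqrt{\ell/b})=O(n\ell/b^{5/2})$. ∎

**Lemma 3.2 (Small Dictionaries).** *We can decide $t\in\mathcal L(D^+)$ for all small dictionaries $D$ in total time $O(n+nm\kappa^{5/2}/(\lambda^2\sqrt{\log m}))$.*

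The lengths of the dictionaries sum to at most $m$, and $\log m\le\lambda$. Hence the two lemmas prove Theorem 1.3.

For Lemma 3.2 we need a bound on the state complexity of $D^\star$, a quantity studied by Kao, Shallit and Xu [KSX08].

**Lemma 3.3.** *For a dictionary $D$ of length $\ell$, a deterministic automaton for $D^\star$ can be constructed with $2^{O(\sqrt\ell\log(2\ell))}$ states and within the same time bound.*

*Proof.* Let $P$ be the set of proper prefixes of words of $D$, including the empty word $\varepsilon$. Then $|P|\le\ell$. Consider the nondeterministic automaton on $P$ that, on a letter $a$, may go from $y$ to $ya$ if $ya\in P$, and to $\varepsilon$ if $ya\in D$. With $\varepsilon$ as initial and final state, it accepts $D^\star$.

Let $A(x)$ be the set of states reached on a word $x$. It suffices to count these sets, since the subset construction explores only them. We may assume that $x$ uses only the at most $\ell$ letters of $D$. Put $\theta=\lceil\sqrt\ell\rceil$. Call $x$ *repetitive* if $|x|\ge3\theta$ and its last $3\theta$ letters have a period of at most $\theta$.

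Suppose first that $x$ is not repetitive. All members of $A(x)$ are suffixes of $x$, so at most $3\theta$ of them are shorter than $3\theta$. Each other member gives a different occurrence of the last $3\theta$ letters of $x$ in a word of $D$. Two such occurrences in one word start more than $\theta$ positions apart. Hence there are at most $\ell/\theta\le\theta$ of them. So $|A(x)|\le4\theta$, which leaves at most $(\ell+1)^{4\theta}$ possible sets.

Now let $x$ be repetitive. Write $x=x'y$, where $x'$ is its longest non-repetitive prefix. The window of length $3\theta$ ending at the first letter of $y$ has a period $q\le\theta$. This period continues to the end of $x$. Indeed, suppose it holds up to position $i-1$, and the window ending at $i$ has period $q'\le\theta$. Then
$$x_i=x_{i-q'}=x_{i-q'-q}=x_{i-q}.$$

Thus $y=u^eu'$, where $1\le|u|\le\theta$ and $u'$ is a proper prefix of $u$. The set $A(x)$ is determined by $A(x')$, by $u$ and $u'$, and by the $e$-th power of the Boolean transition matrix of $u$. By the first case and Lemma 2.2, there are $2^{O(\sqrt\ell\log(2\ell))}$ possibilities. ∎

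*Proof of Lemma 3.2.* Let $\ell_1,\ell_2,\dots$ be the lengths of the small dictionaries, and put $\ell_0=\log m/(12\kappa)$. A dictionary is described by its letters, each with a bit saying whether it ends a word. As duplicates have been removed, at most $(2\sigma+1)^{\ell_0}\le\sqrt m$ dictionaries are shorter than $\ell_0$. Hence
$$\sum_{i\ge1}\sqrt{\ell_i}\le\sqrt{m\ell_0}+\frac m{\sqrt{\ell_0}}=O\left(m\sqrt{\kappa/\log m}\right).$$

By Lemma 3.3, a state of the $i$-th automaton takes $O(\kappa\sqrt{\ell_i})$ bits. This is at most $\lambda/8$ if $c$ is small enough. Pack the automata into groups of at most $\lambda/4$ bits, so that all groups but one have at least $\lambda/8$ bits. There are $O(1+m\kappa^{3/2}/(\lambda\sqrt{\log m}))$ groups.

For each group, build the product automaton and tabulate its transitions on whole blocks. This takes time $n^{3/8}\operatorname{poly}(\lambda)$. Then run it on $t$ in time $O(n/b)=O(n\kappa/\lambda)$, reading the last incomplete block letter by letter. Multiplying by the number of groups proves the lemma. ∎

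## 4 Lower Bounds for Pattern Matching

Put $\mu_\alpha(n)=2^{\log^\alpha n}$. Call a problem *$\alpha$-hard* if there is no $\epsilon>0$ for which its instances with $|t|\le n$ and $|p|\le\mu_\alpha(n)$ can be solved in time $O(n\mu_\alpha(n)/\log^{2+3\alpha+\epsilon}n)$. This is the assertion of Theorem 1.2(2).

**Theorem 4.1.** *Under FSH, pattern matching for each of the types ${\circ}{\star}$, ${\circ}{+}{\circ}$, ${\circ}{\mid}{+}$, ${\circ}{\mid}{\circ}$ and ${\circ}{+}{\mid}$ is $\alpha$-hard for all $\alpha\in(0,1]$, even over six letters.*

From now on, Formula-List instances satisfy $\log^3s\le k\le s$, and $s$ is sufficiently large. All reductions from them run in time $(S+2^k)\operatorname{poly}(s)$.

**Lemma 4.2.** *For each of the five types, Formula-List reduces to pattern matching over six letters with $|t|=O((kS+2^k)\log^2s)$ and $|p|=O(2^k\log^2s)$.*

Theorem 4.1 follows from this and the case $\beta=0$ of the next lemma. The case $\beta=1$ is used in Section 5.

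**Lemma 4.3.** *Let $\beta\in\{0,1\}$. Suppose that Formula-List reduces to a problem with*
$$|t|\le(k^{1-\beta}S+2^k)\log^{O(1)}s\qquad\text{and}\qquad|p|\le k^\beta2^k\log^{O(1)}s.$$
*Then, under FSH, the problem is $\alpha$-hard for all $\alpha\in(0,1]$.*

*Proof.* Suppose an algorithm violates $\alpha$-hardness with some $\epsilon\in(0,1)$. Put $\eta=\epsilon/10$ and $\mu=\mu_\alpha$. Let $F$ have $v$ variables, with $v$ large, and size at most $s=\lceil v^{3+\eta}\rceil$. For $0\le k\le v$ define
$$n_k=2^{v-k}\big\lceil v^{1+(3-\beta)\alpha+3\eta}\big\rceil,\qquad m_k=2^kv^{\alpha\beta+\eta}.$$
Choose the largest $k$ with $m_k\le\mu(n_k)$.

The value $\lfloor v^\alpha/4\rfloor$ satisfies this inequality. On the other hand, $2^k\le\mu(n_k)\le n_k$. Hence $k=\Theta(v^\alpha)$, $k\le v/2+O(\log v)$ and $\log n_k=\Theta(v)$. Since $\mu(2n)\le2\mu(n)$, the maximality of $k$ gives
$$m_k\le\mu(n_k)\le2\mu(n_{k+1})<2m_{k+1}=4m_k.$$

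Lemma 2.1 yields a list of total size $S=O(2^{v-k}v^{1+2\alpha+2\eta})$. The reduction turns it into an instance with $|t|\le n_k$ and $|p|\le m_k\le\mu(n_k)$. Here we used $2^kv^\eta\le m_k\le n_k$ for the second term of $|t|$. Building the instance takes time $(2^{v-k}+2^k)\operatorname{poly}(v)=O(2^v/v)$. Simulating the assumed algorithm takes time
$$v^{1+o(1)}\cdot\frac{n_k\,\mu(n_k)}{v^{2+3\alpha+\epsilon}}\le 2^v\,v^{4\eta-\epsilon+o(1)}=O(2^v/v^{\epsilon/2}).$$
This contradicts FSH. ∎

The rest of this section proves Lemma 4.2. Only its last step depends on the type.

### 4.1 Encoding the Formula

Put $h=2+\lceil\log s\rceil$ and $w=3h+1$. We consider a token that moves between *lanes* $1,\dots,w$. A *round* is a pair of sets $R^0\subseteq R^1\subseteq[w]$. When the round reads a bit $c$, the token may go from lane $x$ to lane $x'$ if and only if $|x-x'|\le1$ and $x'\in R^c$.

A *program* is a sequence of rounds. A lane is *active* if the token can currently be on it. Changing a bit that is read from 1 to 0 can only shrink the later active sets. Such programs resemble the narrow mazes of [BLMS98].

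For $0\le i\le h$, call lane $3i+1$ *track* $i$, and let $T$ be the set of these lanes. Suppose only tracks are active, and let $x_i$ indicate whether track $i$ is. We use four instructions.

- *wait* is the round $(T,T)$. It changes nothing.
- *clear*$(i)$ has $R^0=R^1=T\setminus\{3i+1\}$. It sets $x_i$ to 0.
- *test*$(i)$ is the round $(T\setminus\{3i+1\},T)$. It replaces $x_i$ by $x_i\wedge c$.
- *copy*$(i,i+d)$, for $d=\pm1$, consists of three rounds in which $R^0=R^1$ equals $T\cup\{3i+1+d\}$, then $T\cup\{3i+1+2d\}$, then $T$.

During a copy, a token may stay on its track. The only possible change of track is from $i$ to $i+d$, since the two lanes between them open in this order. So the instruction replaces $x_{i+d}$ by $x_{i+d}\vee x_i$.

**Lemma 4.4.** *For every formula $G$ of size at most $s$, we can construct a program $\Pi_G$ of $O(h|G|)$ rounds with at most $|G|$ tests, each labelled by a literal. It has the following properties.*

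1. *Lanes $1$ and $w$ belong to $R^0$ in every round.*
2. *Suppose that initially only lane $1$ is active, and that every test reads the value of its literal under an assignment $a$. Then the final active set is $\{1,w\}$ if $G(a)=1$, and $\{1\}$ otherwise.*

*Both properties are preserved if waits are inserted directly before tests or at the end.*

*Proof.* Let *move*$(i,j)$ go from track $i$ towards track $j$, repeatedly copying to the next track and clearing the current one. If the tracks strictly between $i$ and $j$ are inactive, it replaces $x_j$ by $x_j\vee x_i$ and clears $x_i$.

For $j-i\ge1+\log|G|$ we define a program $\Pi(G,i,j)$. Provided the tracks strictly between $i$ and $j$ are inactive, its effect will be
$$x_j\leftarrow x_j\vee(x_i\wedge G(a)),\qquad x_i\leftarrow0,$$
with all other tracks ending as they began. At a gate, let $G_1$ be the smaller subformula and $G_2$ the other. As in register allocation for expression trees [SU70], only one of them needs an extra track.

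**Leaf.** Apply test$(i)$ labelled with the literal, or wait for the constant 1, or clear$(i)$ for the constant 0. Then apply move$(i,j)$.

**AND Gate.** Apply $\Pi(G_1,i,j-1)$ and move$(j-1,i)$. This replaces $x_i$ by $x_i\wedge G_1(a)$. Then apply $\Pi(G_2,i,j)$.

**OR Gate.** Apply copy$(i,i+1)$ and $\Pi(G_1,i+1,j)$. This replaces $x_j$ by $x_j\vee(x_i\wedge G_1(a))$ and keeps $x_i$. Then apply $\Pi(G_2,i,j)$.

The recursive calls are valid because $|G_1|\le|G|/2$. The claimed effect follows by induction. Each node contributes $O(h)$ rounds, and only tracks $i,\dots,j-1$ are ever cleared or tested. Let $\Pi_G$ be copy$(0,1)$ followed by $\Pi(G,1,h)$. ∎

### 4.2 Encoding the Assignments

Next we store all $2^k$ assignments on a tape with only $O(\log s)$ bits per assignment. For this, assignments that are rotations of each other share a part of the tape.

**Lemma 4.5.** *From a Formula-List instance we can construct an integer $g$, a program $R_1,\dots,R_N$ and a tape $c_1\cdots c_M\in\{0,1\}^M$. Here $g$ divides $N$ and $M$, and*
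$$N=O((kS+2^k)\log s),\qquad M=O(2^k\log s).$$
*The list contains a satisfiable formula if and only if there is a multiple $d\in[0,N-M]$ of $g$ such that the token can get from lane $1$ to lane $w$ when $R_{d+1},\dots,R_{d+M}$ read $c_1,\dots,c_M$.*

We call such a $d$ an *accepting offset*.

*Proof.* Let $c_0$ be an integer constant such that $\Pi_G$ has at most $c_0h|G|$ rounds. Put $L=(c_0h+k+1)s$ and $r=\lceil\log L\rceil=O(\log s)$. Let $k_1,\dots,k_r$ be the first $r$ primes that are at least 5. Their sum is $O(r^2\log r)$, which is less than $k$. Split the variables into groups of sizes $k_1,\dots,k_r$ and one group containing the rest. Let $\rho$ be the permutation of $\{0,1\}^k$ that rotates each group by one position.

**The Tape.** Let $O(a)$ be the orbit of $a$ under $\rho$. If $a$ is not constant on the $j$-th group, then $k_j$ divides $|O(a)|$. For uniform $a$ the groups are independent, and the $j$-th is constant with probability $2^{1-k_j}$. So the number of orbits is
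$$\sum_a\frac1{|O(a)|}\le2^k\prod_{j=1}^r\left(\frac1{k_j}+2^{1-k_j}\right)\le2^{k-r}\le\frac{2^k}L.$$

The *frame* $f(a)$ lists the first bit of each group of $a$, each followed by its negation. It has length $g=2(r+1)$. The *stream* of $a$ is $f(a)f(\rho a)f(\rho^2a)\cdots$.

For each orbit choose a representative $a$. Write the first $|O(a)|+L$ frames of its stream on the tape, and call them a *segment*. Follow each segment by $L$ frames of zeros. The tape has at most $3\cdot2^k$ frames, and it contains the first $L$ frames of the stream of every assignment.

**The Program.** For each literal there is an arithmetic progression of positions at which the stream of every $a$ holds the value of that literal under $a$. It meets every interval of $gk$ positions.

In each $\Pi_G$, from left to right, insert fewer than $gk$ waits before each test, so that its position in $\Pi_G$ belongs to the progression of its literal. Then pad with waits to a multiple of $g$. We call the result the *routine* of $G$. It has $O(gk|G|)$ rounds, and at most $gL$. When it reads the stream of $a$, Lemma 4.4(2) applies.

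The final program consists of $M$ waits, all routines, and another $M$ waits.

**"$\Rightarrow$"** Let $G(a)=1$. Choose $d$ so that the routine of $G$ starts reading where the first $L$ frames of the stream of $a$ begin. Then $g$ divides $d$, and the padding ensures $0\le d\le N-M$. The token stays on lane 1 until this routine, reaches lane $w$ during it, and stays there.

**"$\Leftarrow$"** Let $d$ be accepting. Run the whole program from lane 1, letting all rounds outside $R_{d+1},\dots,R_{d+M}$ read 0. The token can wait on lane 1 before these rounds and on lane $w$ after them. So lane $w$ is active at the end.

Each routine reads at most $L$ consecutive frames, which meet at most one segment. As $\rho$ is invertible, these bits arise from a prefix of the stream of some assignment by changing ones to zeros. If no formula were satisfiable, Lemma 4.4 would show by induction that only lane 1 is active after each routine. This is a contradiction. ∎

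### 4.3 Removing the Lanes

Let $\Gamma=\{\mathtt A,\mathtt B,\mathtt E,\mathtt N\}$, for *always*, *bit*, *end* and *never*. A *walk instance* consists of sets $Q_1,\dots,Q_K\subseteq\Gamma$ with $Q_1=Q_K=\{\mathtt E\}$, and a sequence of steps. Step $\tau$ carries a letter $\gamma_\tau\in\Gamma$ and is either *rigid* or *loose*.

A *walk* is a sequence of positions $1=q_{\tau_0},\dots,q_{\tau_1}=K$, indexed by an interval of steps, such that

- $\gamma_\tau\in Q_{q_\tau}$ for $\tau_0\le\tau\le\tau_1$, and
- for $\tau_0\le\tau<\tau_1$, the advance $q_{\tau+1}-q_\tau$ is 1 if step $\tau$ is rigid, and 1 or 2 if it is loose.

**Lemma 4.6.** *There is a walk instance with $O(Nw)$ steps and $K=O(Mw)$ that has a walk if and only if there is an accepting offset.*

*Proof.* Put $W=w+5$ and $K=MW+w$. For $i\in[M]$, call position $iW-1$ the $i$-th *mark*. Its set is $\{\mathtt A,\mathtt B,\mathtt E\}$ if $c_i=1$, and $\{\mathtt A,\mathtt E\}$ if $c_i=0$. All other positions except 1 and $K$ get the set $\Gamma$.

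Each round $R=R_{d+1}$ is encoded by two loose steps followed by $w+2$ rigid steps. The loose steps carry $\mathtt A$, except that the first carries $\mathtt E$ if $g$ divides $d$. The rigid steps are numbered $j=0,\dots,w+1$. With $y=w+1-j$, step $j$ carries $\mathtt A$ if $y\in R^0$, $\mathtt B$ if $y\in R^1\setminus R^0$, and $\mathtt N$ otherwise. After the last round we append one step carrying $\mathtt E$.

Suppose a walk enters a round at position $(i-1)W+x$, with $i\in[M]$ and $x\in[w]$. After the loose steps it is at $(i-1)W+x'+3$, for a freely chosen $x'\in\{x-1,x,x+1\}$. At rigid step $j$ it is at $(i-1)W+x'+3+j$.

The only mark it meets during the rigid steps is the $i$-th. This happens when $x'+3+j=w+4$, that is, when $y=x'$. So it passes the mark if and only if $x'\in R^{c_i}$. It then enters the next round at position $iW+x'$. These are exactly the moves of the token.

Hence an accepting offset $d$ gives a walk from position 1 to position $MW+w=K$. Its first and last steps carry $\mathtt E$, because $g$ divides $d$ and $d+M$.

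Conversely, a walk starts and ends at steps carrying $\mathtt E$. So it starts with a round $R_{d+1}$ where $g$ divides $d$, and it covers a whole number of rounds. After $i\le M$ rounds it is at $iW+x$ for an active lane $x$. Fewer than $M$ rounds do not reach $K$, and more than $M$ rounds overshoot it. So the walk covers $M$ rounds and ends with $x=w$. ∎

### 4.4 Final Reduction

*Proof of Lemma 4.2.* Take the walk instance from Lemmas 4.5 and 4.6. The text lists the letters $\gamma_\tau$, each followed by a separator that depends on whether the step is rigid or loose. The pattern is
$$p=X_1\,Y\,X_2\,Y\cdots Y\,X_K,\qquad X_1=X_K=\mathtt E.$$
For four of the types, the remaining parts are given below. Inside an alternative, $Q_q$ stands for its letters. Nested concatenations are flattened.

| Type | Rigid separator | Loose separator | $X_q$ for $1<q<K$ | $Y$ |
|---|---|---|---|---|
| ${\circ}{\mid}{+}$ | $\#$ | $\#\#\#$ | $(Q_q\mid\#)$ | $(\#\mid\#^+)$ |
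| ${\circ}{\mid}{\circ}$ | $\#$ | $\#\#\#$ | $(Q_q\mid\#)$ | $(\#\mid\#\#\#)$ |
| ${\circ}{+}{\mid}$ | $\diamond$ | ${\diamond}\#\#$ | $(Q_q\mid\#)^+$ | $({\diamond}\mid\#)^+$ |
| ${\circ}{\star}$ | $\#$ | $\#\#$ | concatenation of $\gamma^\star$ for $\gamma\in Q_q$ | $\#\#^\star$ |

**"$\Rightarrow$"** In every row, $Y$ matches both separators, and $YX_qY$ matches the loose separator for $1<q<K$. Given a walk, match $\gamma_\tau$ by $X_{q_\tau}$. Match the following separator by $Y$ or by $YX_{q_\tau+1}Y$, according to the advance.

**"$\Leftarrow$"** A matched substring starts and ends with a letter $\mathtt E$, matched by $X_1$ and $X_K$. Every letter $\gamma_\tau$ in it is matched by some $X_{q_\tau}$ with $\gamma_\tau\in Q_{q_\tau}$. No $X_q$ can match two such letters together with the separator between them. So the advance $e=q_{\tau+1}-q_\tau$ is positive.

Between $X_{q_\tau}$ and $X_{q_{\tau+1}}$ lie $e$ copies of $Y$ and $e-1$ factors $X_q$. Together they match a part of the separator. They need at least $2e-1$ symbols in the first three rows, and at least $e$ in the last. Hence $e=1$ for a rigid step and $e\le2$ for a loose step, and we obtain a walk.

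**Type ${\circ}{+}{\circ}$.** We encode the instance of the first row. Let
$$\varphi(\#)={\diamond}\,\mathtt{AABBEENN}\,\#,$$
and for $\gamma\in\Gamma$ let $\varphi(\gamma)$ be this word with one copy of $\gamma$ deleted. Apply $\varphi$ to the text. In the pattern, replace $X_1$ and $X_K$ by $\varphi(\mathtt E)$, and $Y$ by $\varphi(\#)^+$. Replace every other $X_q$ by the pattern obtained from $\varphi(\#)$ by writing $\gamma^+$ instead of $\gamma\gamma$ for all $\gamma\in Q_q$.

The delimiters $\diamond$ and $\#$ force each factor to match whole code words. The new $X_q$ matches exactly one code word, and it matches $\varphi(x)$ if and only if the old $X_q$ matches $x$. The new $Y$ matches the encodings of the words in $\#^+$. So the two instances are equivalent.

In all cases $|t|=O(Nw)$ and $|p|=O(Mw)$, as claimed. ∎

## 5 Lower Bounds for Membership

### 5.1 Types with an Outer Concatenation

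For these types we use Schepper's reduction from pattern matching.

**Lemma 5.1 ([Sch20, Lemma 5.1 of the full version]).** *For each of the five types of Theorem 4.1, pattern matching over a constant alphabet reduces in linear time to membership for the same type. The new text has length $O(|t|)$. The new pattern has size $O(|t|+|p|)$, and size $O(|p|)$ for the type ${\circ}{+}{\mid}$.*

**Corollary 5.2.** *Under FSH, membership for these five types is $1$-hard. For the type ${\circ}{+}{\mid}$ it is $\alpha$-hard for all $\alpha\in(0,1]$.*

*Proof.* The first claim follows from Theorem 4.1, since the total size grows by a constant factor. For ${\circ}{+}{\mid}$ both size bounds of Lemma 4.2 are preserved, so Lemma 4.3 applies. ∎

### 5.2 Patterns of Type ${\mid}{+}{\mid}{\circ}$

**Theorem 5.3.** *Under FSH, ${\mid}{+}{\mid}{\circ}$-membership is $\alpha$-hard for all $\alpha\in(0,1]$, even over three letters.*

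As in [Sch20], the outer alternative selects an assignment, and a state is stored in the place where one dictionary word ends and the next begins.

*Proof.* Concatenate the programs $\Pi_G$ of Lemma 4.4 for all formulas in the list. This gives rounds $R_1,\dots,R_N$ with $N=O(S\log s)$. Suppose the tests read their literals under an assignment $a$. Then the token can get from lane 1 to lane $w$ if and only if $a$ satisfies one of the formulas.

Counting labels, there are $O(hk)$ different rounds. Give them distinct binary codes $\langle R\rangle$ of a common length $O(\log s)$. Define
$$t=\#^{w}\langle R_1\rangle\#^{w+1}\langle R_2\rangle\#^{w+1}\cdots\#^{w+1}\langle R_N\rangle\#^{w}.$$
For $a\in\{0,1\}^k$, let $D_a$ contain the word $\#^{w+1-x}\langle R\rangle\#^{x'}$ whenever $R$ allows a move from lane $x$ to lane $x'$ under $a$. The pattern is the alternative of all $D_a^+$.

Each word contains one code and begins and ends with $\#$. So a decomposition of $t$ uses one word per round. The first run of $\#$ forces the first word to have $x=1$. The last run forces the last word to have $x'=w$. Each inner run forces the value $x'$ of one word to equal the value $x$ of the next. Hence the decompositions over $D_a$ are exactly the routes of the token from lane 1 to lane $w$.

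We have $|t|=O(S\log^2s)$. Each dictionary has $O(hkw)$ words of length $O(\log s)$, so $|p|=O(k2^k\log^3s)$. Apply Lemma 4.3 with $\beta=1$. ∎

*Proof of Theorem 1.2.* Items 2 and 3 are Theorem 4.1, Corollary 5.2 and Theorem 5.3. For item 1, assume $\epsilon<1$ and take $\alpha=\epsilon/6$. Then $m=\mu_\alpha(n)$ is $n^{o(1)}$ and exceeds every power of $\log n$. The running time in item 1 is therefore $O(nm/\log^{2+3\alpha+\epsilon/2}n)$, which contradicts $\alpha$-hardness. ∎

## Appendix A: From Formula-SAT to Formula-List

Let $L(f)$ be the minimum formula size of a function $f$. A *$q$-random restriction* independently leaves each variable free with probability $q$ and otherwise fixes it uniformly at random. Sharpening Håstad's theorem [Hås98], Tal [Tal14] proved that the restricted function has expected formula size
$$O\big(1+q^2L(f)+q\sqrt{L(f)}\big).\tag{1}$$
The term 1 accounts for our convention that constants have size one. To find small formulas efficiently, we apply (1) only to pieces of constant size. The decomposition below is a variant of those in [IMZ12, Tal14].

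**Lemma A.1.** *Let $\ell\ge1$. A formula $F$ can be rewritten in polynomial time as $H(F_1,\dots,F_r)$, where $H$ is an AND/OR formula that uses each input once, $r\le1+8|F|/\ell$, and $|F_i|\le3\ell$ for all $i$.*

*Proof.* Call a node *heavy* if it has more than $\ell$ leaves below it, and *light* otherwise. If the root is light, one piece suffices. Otherwise there are at most $|F|/\ell$ heavy nodes without a heavy child. Their children become pieces. There are fewer than $|F|/\ell$ nodes with two heavy children, and these remain gates of $H$.

The other heavy nodes have one light child each and form at most $2|F|/\ell$ paths. Cut each path greedily into stretches whose light children have total size at most $2\ell$, and more than $\ell$ except in the last stretch. There are at most $3|F|/\ell$ stretches.

A stretch computes a function $J(z,u)$ of the variables $z$ and of the value $u$ of the heavy node below it. It is monotone in $u$, so
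$$J(z,u)=J(z,0)\vee(J(z,1)\wedge u).$$
This uses $u$ once and adds two pieces of size at most $2\ell+1$. ∎

*Proof of Lemma 2.1.* Let $b\ge2$ be a constant integer, chosen below. We first describe a step that reduces the number $u\ge k_0$ of variables of a formula $F$ to $u/b$, where $b$ divides $u$.

Apply Lemma A.1 with $\ell=b^2$. Choose a set $V$ of exactly $u/b$ variables uniformly at random, and fix the others uniformly at random. A piece depends on at most $3b^2$ variables. If $k_0$ is large enough in terms of $b$, each restriction of these variables is at most twice as likely as under a $(1/b)$-random restriction. By (1), the restricted piece has expected minimum size at most an absolute constant $C$. So the expected sum of these sizes is at most $C+8C|F|/b^2$.

We fix $V$ by the method of conditional expectations, deciding the variables one by one. This takes polynomial time. Indeed, each piece has constantly many restrictions, their minimum formulas can be found by exhaustive search, and the conditional probabilities are given by binomial coefficients.

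Now enumerate all assignments to the variables outside $V$. For each, substitute minimum formulas for the restricted pieces into $H$. Output the result or, if it is smaller, the formula $F$ with the constants substituted. Every output has size at most $|F|$. If $b$ is chosen with $b^\eta\ge8C$, the average size is at most $C+|F|\,b^{-(2-\eta)}$.

To prove the lemma, let $j$ be maximal with $kb^j\le v$. Enumerate all assignments to $v-kb^j$ arbitrary variables. Then apply the step $j$ times, each time to every formula obtained so far. This yields $2^{v-k}$ formulas with $k$ variables each, which we rename to a common set.

These formulas compute the restrictions of the input to subcubes that partition $\{0,1\}^v$, so satisfiability is preserved. Each has size at most $s$. Since $b^j>v/(kb)$, their average size is at most
$$2C+s\,b^{-j(2-\eta)}=O\big(1+s\,(k/v)^{2-\eta}\big).$$
At most $(j+1)2^{v-k}$ formulas are produced in total, each in polynomial time. ∎

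## References

- [AB18] A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018; arXiv:1804.08978.
- [AC75] A. Aho, M. Corasick. Efficient string matching: an aid to bibliographic search. Commun. ACM, 1975.
- [BG26] P. Bille, I. L. Gørtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.
- [BGL17] K. Bringmann, A. Grønlund, K. G. Larsen. A dichotomy for regular expression membership testing. FOCS 2017.
- [BI16] A. Backurs, P. Indyk. Which regular expression patterns are hard to match? FOCS 2016.
- [BLMS98] D. Barrington, C.-J. Lu, P. B. Miltersen, S. Skyum. Searching constant width mazes captures the AC⁰ hierarchy. STACS 1998.
- [BT09] P. Bille, M. Thorup. Faster regular expression matching. ICALP 2009.
- [Hås98] J. Håstad. The shrinkage exponent of De Morgan formulas is 2. SIAM J. Comput., 1998.
- [IMZ12] R. Impagliazzo, R. Meka, D. Zuckerman. Pseudorandomness from shrinkage. FOCS 2012.
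- [KRT13] I. Komargodski, R. Raz, A. Tal. Improved average-case lower bounds for DeMorgan formula size. FOCS 2013.
- [KSX08] J.-Y. Kao, J. Shallit, Z. Xu. The Frobenius problem in a free monoid. STACS 2008.
- [Mar76] G. Markowsky. Bounds on the index and period of a binary relation on a finite set. Semigroup Forum 13, 1976.
- [Mye92] G. Myers. A four Russians algorithm for regular expression pattern matching. J. ACM, 1992.
- [San10] R. Santhanam. Fighting perebor: new and improved algorithms for formula and QBF satisfiability. FOCS 2010.
- [Sch20] P. Schepper. Fine-grained complexity of regular expression pattern matching and membership. ESA 2020; full version arXiv:2008.02769.
- [Schw70] Š. Schwarz. On the semigroup of binary relations on a finite set. Czechoslovak Math. J. 20, 1970.
- [SU70] R. Sethi, J. Ullman. The generation of optimal code for arithmetic expressions. J. ACM, 1970.
- [Tal14] A. Tal. Shrinkage of De Morgan formulae by spectral techniques. FOCS 2014.
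- [Tho68] K. Thompson. Regular expression search algorithm. Commun. ACM, 1968.
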